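# A direct proof of Zhou's presentation of the quantum $q$-difference module and the Bethe algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou presented the $q$-difference module of descendent vertex functions of a Higgs branch, and its Bethe algebra, in terms of a virtual Coulomb branch. We give a short proof. The vertex function is the sum of its descendent over a lattice of difference operators. Zhou's relations say that this sum can be reindexed, and division with remainder shows that there are no others. The argument also applies at fixed points where the denominators in Zhou's proof vanish, as they do for Hilbert schemes.

## 1. Statement

### Setting

Let $G$ be a connected reductive group with $\pi_1(G)$ torsion-free. Fix a maximal torus $\mathsf K$ of rank $k$, with Weyl group $W$ and cocharacter lattice $\Lambda$. Write $\bar d\in\pi_1(G)$ for the class of $d\in\Lambda$. Let $N$ be a representation of $G\times A$, with $A$ a torus, and put
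$$\mathsf T=A\times\mathbb C^*_\hbar,\qquad M=N\oplus\hbar^{-1}N^*,\qquad E=\hbar^{-1}\mathfrak g^*.$$
Let $\mu:M\to E$ be the moment map, $\theta$ a character of $G$, and $X=\mu^{-1}(0)/\!/_\theta G$.

The letters $x$, $y$, $\alpha$ run over the weights of $N$, the weights of $M$, and the roots, with multiplicity. Weights are monomials in $s\in\mathsf K$ and the equivariant parameters. Their cones and spans refer to their restrictions to $\mathsf K$.

We use the following hypotheses of [Z].

* The abelianized quotient $X^{\rm ab}$ is smooth and $\theta$ is generic. That is, the weights span, every basis consisting of weights is a $\mathbb Z$-basis, and $\theta$ lies on no *wall* (hyperplane spanned by weights).
* $X^{\mathsf T}$ is finite, and the Kirwan map is surjective.

Then $G$ acts freely on $M^{ss}$. Indeed, stabilizers are finite by Hilbert–Mumford, and elements of finite order are conjugate into $\mathsf K$, which acts freely.

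A *circuit* is a primitive $\rho\in\Lambda$ normal to a wall, with $\langle\theta,\rho\rangle>0$. The lattice points of the cone spanned by the circuits form the $W$-stable monoid $\Lambda_+=\operatorname{Eff}(X^{\rm ab})$. Series in $Q$ have exponents in $\operatorname{Eff}(X)\supset\bar\Lambda_+$. They are graded by $\theta$, with finitely many exponents in each degree and only $Q^0$ in degree zero. Tensor products with $\mathbb C[[Q]]$ are completed.

Put $F=\mathbb C(a,\hbar^{1/2})$, $F_q=F(q^{1/2})$ and $R=F_q[\mathsf K]$. Write $K(-)$ for $\mathsf T$-equivariant K-theory with scalars extended to $F_q$.

A fixed point $p$ determines a point $\sigma\in\mathsf K(F)$, up to $W$, with $\tau|_p=\tau(\sigma)$ for $\tau\in R^W$. Let $\Sigma$ be the set of all these $\sigma$. Kirwan surjectivity gives $\Sigma/W=X^{\mathsf T}$. Define
$$\mathcal O=\{f\in F_q(\mathsf K)\text{ regular at all }q^d\sigma\},\qquad \mathcal O_1=\{f\in F(\mathsf K)\text{ regular at all }\sigma\}.$$
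Then $\mathcal O^W$ is Zhou's Cartan subalgebra $\mathcal A^0_A(\mathsf K,N)^W_X$, and $\mathcal O_1^W$ is its $q=1$ version.

Let $V:\mathcal O^W[[Q]]\to K(X)[[Q]]$ send a descendent $\tau$ to its vertex function $V^\tau=\tau|_X+O(Q)$. The renormalized vertex $\widetilde V$ is $V$ times $\exp(\langle\ln S,\ln Q\rangle/\ln q)$ and a normalization independent of $Q$ and $\tau$. The ring $\mathcal D_q$ is generated by $\mathbb C[[Q]]$ and the shifts $q^{\chi Q\partial_Q}$, for characters $\chi$ of $G$. A shift acts on $\mathcal O^W[[Q]]$ by $Q^\beta\tau\mapsto q^{\langle\chi,\beta\rangle}Q^\beta s^\chi\tau$.

### The relations

With $(u)_n=(u;q)_\infty/(q^nu;q)_\infty$, set
$$\phi_n(u)=(-q^{1/2}\hbar^{-1/2})^n\frac{(\hbar u)_n}{(qu)_n},\qquad b_d=\frac{\prod_x\phi_{\langle x,d\rangle}(x)}{\prod_\alpha\phi_{\langle\alpha,d\rangle}(s^\alpha)},\qquad (T_df)(s)=b_d(s)f(q^ds).$$
In §2 we check that, for $c\in\Lambda_+$, Zhou's Coulomb branch elements satisfy
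$$\mathbf r_c\,\tau\,\mathbf r_{-c}\prod_\alpha\frac{(qs^\alpha)_{-\langle\alpha,c\rangle}}{(\hbar s^\alpha)_{-\langle\alpha,c\rangle}}=T_{-c}\tau .\tag{1}$$

Two further properties are part of the setting of [Z]. We name them in order to track their use.

**(U)** The root factors $1-s^\alpha$ and $1-\hbar s^\alpha$ do not vanish on $\Sigma$. Equivalently, they and their $q$-shifts are units in the coefficient ring. This is asserted in [Z, §7.3] and used in the proof there.

**(P)** The affine quotient $M/\!/_0G$ has finitely many $\mathsf T$-fixed points. This holds if $X\to\mu^{-1}(0)/\!/_0G$ is onto, as in [Z, §5.1]: a fixed point is represented in $N\subset\mu^{-1}(0)$, and its projective fibre in $X$ contains a fixed point. It also holds whenever $A$ contains the scalars of $N$.

We specify the range of $\tau$ in the relations. Put
$$\delta=\prod_{\alpha>0}(1-s^\alpha),\qquad D_m=\delta\prod_\alpha(\hbar s^\alpha)_m,\qquad \mathcal C=\bigcup_{m\ge1}D_m^{-1}\mathcal O .$$
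Under (U), simply $\mathcal C=\mathcal O$.

Let $\langle\cdots\rangle$ denote the set of series $\sum_\beta Q^\beta f_\beta$ in which each $f_\beta$ is a finite sum of the listed elements. Zhou's relations are
$$\mathcal R=\langle T_{-c}\tau-Q^{\bar c}\tau:\ c\in\Lambda_+,\ \tau\in\mathcal C\rangle,\qquad \mathcal J=\langle(b_{-c}|_{q=1}-Q^{\bar c})\tau:\ c\in\Lambda_+,\ \tau\in\mathcal O_1\rangle .$$
He indexes them by $wc$ with $c$ dominant, which gives the same set.

**Theorem.**

1. *Under (U) or (P), $\widetilde V$ identifies $\mathcal O^W[[Q]]/(\mathcal R\cap\mathcal O^W[[Q]])$ with the $\mathcal D_q$-module generated by all descendent vertex functions.*
2. *Under (U), the Bethe algebra is $\mathcal O_1^W[[Q]]/(\mathcal J\cap\mathcal O_1^W[[Q]])$, and $\tau$ corresponds to the quantum tautological class $\widehat\tau$.*
3. *Under (U) or (P), the Bethe algebra is $F[\mathsf K]^W[[Q]]/(\mathcal R\cap F^\circ[\mathsf K]^W[[Q]])|_{q=1}$, where $F^\circ\subset F_q$ is the local ring at $q^{1/2}=1$.*

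### Previous work and what is new

Parts 1 and 2 in the setting (U) are Zhou's main theorem [Z, Theorem 1.6]. Earlier, the Bethe equations were obtained for $T^*\mathrm{Gr}$ in [PSZ] and for quiver varieties in [AO], and hypertoric varieties were treated in [SZ]. Later work treats twisted quantum K-rings of flag varieties [HK], and a specialized cohomological analogue for ADE quivers with minuscule framing and for the Jordan quiver [DKK]. I know of no other proof of Zhou's theorem.

Zhou's proof uses a new virtual l.c.i. pullback and its functoriality, a multiplication table for mixed polarizations, Verma modules and Whittaker vectors. It also uses the hypertoric vertex formula and the abelianization theorem of [HP].

The new proof, in §§2–5, needs none of these. It consists of one localization computation, a reindexing and a division. Apart from the definitions of the objects, it takes nothing from [Z].

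Section 6 goes beyond Zhou's setting. It proves parts 1 and 3 without (U), shows that (U) is not automatic, and shows that part 2 is false in general without (U). Section 7 deduces the wall-crossing theorem.

Several ideas have precedents. Writing an $I$-function as a sum over shift operators is the discrete Fourier transform of [I]. Checking completeness of quantum relations at $Q=0$ goes back to [ST] and is also used in [Z]. Section 4 follows Webb's cohomological computations [W1, W2]. Lemma 4 is a K-theoretic form of [ES], proved by Kirwan's method [Ki].

## 2. The operators $T_d$

Since $\phi_{m+n}(u)=\phi_m(u)\phi_n(q^mu)$, we have
$$T_cT_d=T_{c+d},\qquad wT_dw^{-1}=T_{wd}.$$

**Proof of (1).** In an abelian Coulomb branch, $r_cf(s)=f(q^{-c}s)r_c$, and $r_cr_{-c}$ is the Euler class of
$$(N[[z]]+z^cN[[z]])\,/\,(N[[z]]\cap z^cN[[z]]),$$
where $z$ has weight $q^{-1}$ [BFN, §4]. The virtual product pairs each weight $u$ with an obstruction $q\hbar^{-1}u^{-1}$ and symmetrizes. This replaces the Euler factor $1-u^{-1}$ by
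$$\widehat\lambda(u)=\frac{1-u^{-1}}{1-q^{-1}\hbar u}\,(q^{-1}\hbar u^2)^{1/2}=\phi_{-1}(u).\tag{2}$$
The elements $\mathbf r_{\pm c}$ are the $r_{\pm c}$ of a polarization on which $c\ge0$. Since $\phi_n(\hbar^{-1}u^{-1})=\phi_{-n}(u)$,
$$\mathbf r_c\mathbf r_{-c}=\prod_{\langle y,c\rangle>0}\phi_{-\langle y,c\rangle}(y)=\prod_x\phi_{-\langle x,c\rangle}(x),$$
which gives (1). $\square$

One can also compute in the algebra of $N$ itself. Write $C=\langle x,c\rangle$ and $m=\prod_{C<0}\phi_C(x)^{-1}$. There $\mathbf r_c=r_cm$, $\mathbf r_{-c}=mr_{-c}$ and $r_cr_{-c}=\prod_x\phi_{-C}(x)^{\operatorname{sgn}C}$, with the same result. The Coulomb branch is not used again.

**Clearing denominators.** Put
$$\nu_d=\prod_{\langle y,d\rangle>0}(1-y)(1-q^{-1}y)\cdots(1-q^{1-\langle y,d\rangle}y).$$
The product $(u)_n(q/u)_{-n}$ is a monomial. Applying this to $u=\hbar x$ and to $u=s^\alpha$ gives
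$$T_d=\frac{\nu_{-d}(s)}{\nu_d(q^ds)}\,S_d,\qquad (S_dg)(s)=\text{monomial}\cdot\frac{\delta(q^ds)\,g(q^ds)}{\delta(s)\prod_\alpha(\hbar s^\alpha)_{\langle\alpha,d\rangle}}.\tag{3}$$
Because $(u)_n(q^nu)_m=(u)_{n+m}$, the operator $S_d$ preserves $\mathcal C$. Taking $\tau=T_c(\nu_cg)=\nu_{-c}S_cg$ shows that $\mathcal R$ contains the *cleared relations*
$$\nu_c\,g-Q^{\bar c}\,\nu_{-c}\,S_cg\qquad(c\in\Lambda_+,\ g\in\mathcal C).\tag{4}$$

## 3. The lattice sum and its kernel

For a circuit $\rho$, unimodularity gives $\langle y,\rho\rangle\in\{0,\pm1\}$, so $\nu_\rho=\prod_{\langle y,\rho\rangle>0}(1-y)$. Let $I\subset R$ be the $W$-stable ideal generated by the $\nu_\rho$.

**Lemma 1.** *Let $Y$ be a set of weights of $M$.*

*(a) If $\theta\notin\operatorname{cone}Y$, then $\prod_{y\notin Y}(1-y)\in I$.*

*(b) If $\theta\in\operatorname{cone}Y$, then $Y$ contains a basis whose dual basis consists of circuits.*

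*Proof.* (a) By Farkas' lemma, some $c$ has $\langle\theta,c\rangle>0$ and $\langle y,c\rangle\le0$ on $Y$. Write $c$ as a positive combination of the rays of the smallest cone of the arrangement $\{y^\perp\}$ containing it. Each ray is normal to a wall and is $\le0$ on $Y$, and $\theta$ is positive on one of them. That ray gives a circuit $\rho$ such that $\nu_\rho$ divides the product.

(b) By Carathéodory's theorem and genericity, $\theta$ is a positive combination of a basis in $Y$. Its dual basis consists of circuits. $\square$

Apply the lemma to the weights equal to $1$ at a zero of $I$. They contain a $\mathbb Z$-basis, so the zeros of $I$ form a finite subset of $\mathsf K(F)$. In particular, $1-q^mu$ is invertible modulo $I$ for every $m\ne0$ and every character $u$ of $\mathsf K\times\mathsf T$.

Let $\mathcal O'$ be $\mathcal O$ with these elements inverted, and put $H=\mathcal O/I\mathcal O=\mathcal O'/I\mathcal O'$. For $f\in D_1^{-1}\mathcal O'$ define
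$$[f]=D_1f\bmod I\ \in H.$$
Since $D_m/D_1$ is a unit of $\mathcal O'$, this is defined on $\mathcal C$, where its kernel is $I\mathcal C$.

Let $\tau\in\mathcal C$. In (3), $\nu_d(q^ds)$ is a unit of $\mathcal O'$, so $[T_d\tau]$ is defined and is a multiple of $\prod_{\langle y,d\rangle<0}(1-y)$. Lemma 1, applied to $Y=\{y:\langle y,d\rangle\ge0\}$, shows that $[T_d\tau]=0$ unless $d\in\Lambda_+$.

The same then holds for every $f$ in $\sum_{c\in\Lambda_+}T_{-c}\mathcal C$. For such $f$ we define the *lattice sum*
$$\mathcal V(f)=\sum_{d\in\Lambda}Q^{\bar d}\,[T_df]\ \in H[[Q]],$$
and we extend it to series in $Q$ coefficientwise.

**Proposition 2.** *The kernel of $\mathcal V$ on $\mathcal C[[Q]]$ is $\mathcal R\cap\mathcal C[[Q]]$. It is generated by the relations (4) with $c$ a circuit.*

*Proof.* Reindexing the sum gives $\mathcal V(T_{-c}\tau)=Q^{\bar c}\mathcal V(\tau)$. So $\mathcal V$ kills $\mathcal R$.

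Conversely, choose a linear complement $\mathcal C=L\oplus I\mathcal C$. Given $f\in\mathcal C[[Q]]$, write each of its lowest terms as $Q^\beta(\ell+\sum_\rho\nu_\rho g_\rho)$ with $\ell\in L$. By (4), we may trade $Q^\beta\nu_\rho g_\rho$ for a term of higher degree. Repeating this degree by degree gives
$$f=r+f',\qquad f'\in L[[Q]],$$
with $r$ a series of circuit relations. The constant term of $\mathcal V$ is $[\,\cdot\,]$, which is injective on $L$. So $\mathcal V$ is injective on $L[[Q]]$, and $\mathcal V(f)=0$ forces $f=r$. $\square$

## 4. The vertex function as a lattice sum

Let $i:X\to Z=M^{ss}/G$ be the inclusion. It is the zero locus of the regular section $\mu$ of $E$.

For a sum $U$ of weights $u$, put $\lambda(U)=\prod(1-u^{-1})$, extended multiplicatively to differences. Given $d$, split $U=U_{\ge0}+U_{<0}$ according to the sign of $\langle u,d\rangle$. Let $P_d$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\ge0}$. By the Koszul resolution and the Weyl character formula, pushforward along $G\times_{P_d}M_{\ge0}\to M$ is
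$$R^{W_d}\to R^W,\qquad g\mapsto\sum_{w\in W/W_d}w\!\left(g\,\frac{\lambda(M_{<0})}{\lambda(\mathfrak g_{<0})}\right).\tag{5}$$

In the next lemma, all K-groups are tensored over $R^W$ with $(\mathcal O')^W$. This does not change $K(X)$.

**Lemma 3.** *For $\tau\in\mathcal O^W$,*
$$i_*V^\tau=\sum_{d\in\Lambda_+}Q^{\bar d}\,\lambda(E)\,T_d\tau ,$$
*where the sum over each $W$-orbit of $d$ lies in $(\mathcal O')^W$.*

*Proof.* The vertex is defined by $\mathbb C_q^*$-localization on quasimaps from $\mathbb P^1$ that are nonsingular at $\infty$. A fixed quasimap has the form $z\mapsto z^dm$, with $d$ dominant and $m\in M_{\ge0}$ its value at $\infty$, unique up to $P_d$ [W1, §4]. So the fixed locus is the disjoint union of the spaces
$$\mathcal F_d=\bigl(M_{\ge0}\cap\mu^{-1}(0)^{ss}\bigr)/P_d .$$
By Lemma 1(b), $\mathcal F_d$ is empty unless $d\in\Lambda_+$. On $\mathcal F_d$ the descendent restricts to $\tau(q^ds)$.

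The virtual tangent complex is $T^{\rm vir}=R\Gamma(\mathbb P^1,\ \mathfrak g\to M\to E)$. A weight $u$ gives a line bundle of degree $n=\langle u,d\rangle$, with Euler characteristic
$$u+qu\,\frac{1-q^n}{1-q}.$$
Its $\mathbb C_q^*$-invariant cohomology is its fibre at $\infty$ if $n\ge0$, and zero otherwise. This has two consequences.

First, the fixed part of $T^{\rm vir}$ is $\mathfrak g_{\ge0}\to M_{\ge0}\to E_{\ge0}$. This is the obstruction theory of $\mathcal F_d$ as the zero locus of $\mu$ in $(M_{\ge0}\cap M^{ss})/P_d$. Hence the virtual structure sheaf of $\mathcal F_d$ pushes forward to the Koszul class $\lambda(E_{\ge0})$ there.

Second,
$$T^{\rm vir}-T_X=U-q\hbar^{-1}U^*,\qquad U=\sum_{u\in N-\mathfrak g}qu\,\frac{1-q^{\langle u,d\rangle}}{1-q}.$$
The moving part of this difference is the virtual normal bundle $N^{\rm vir}$, and its fixed part is $-(M-E-\mathfrak g)_{<0}$. With our normalization, $K_{\rm vir}^{1/2}=\det(T^{\rm vir}-T_X)^{-1/2}$. So (2) gives
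$$b_d=\frac1{\widehat\lambda(U)}=\frac{K_{\rm vir}^{1/2}}{\lambda(N^{\rm vir})}\cdot\frac{\lambda(M_{<0})}{\lambda(E_{<0})\,\lambda(\mathfrak g_{<0})}.$$

The contribution of $\mathcal F_d$ to $i_*V^\tau$ is (5) applied to
$$g=\lambda(E_{\ge0})\,K_{\rm vir}^{1/2}\,\tau(q^ds)/\lambda(N^{\rm vir})\ \in(\mathcal O')^{W_d}.$$
By the formula for $b_d$, it equals $\sum_{w\in W/W_d}\lambda(E)\,T_{wd}\tau$. $\square$

## 5. Proof of Zhou's theorem

The constant term of $V$ is the Kirwan map, so $V$ is onto. A character $\chi$ of $G$, inserted at $0$ in degree $\beta$, contributes $q^{\langle\chi,\beta\rangle}S^\chi$. So $\widetilde V$ is $\mathcal D_q$-linear. By Proposition 2, part 1 therefore reduces to the statement
$$V\text{ and }\mathcal V\text{ have the same kernel on }\mathcal O^W[[Q]].\tag{6}$$

For the rest of this section assume (U), so that $\mathcal C=\mathcal O$.

### Part 1

Let $\sigma\in\Sigma$ lie over $p$. The space $T_pX=(M-\mathfrak g-E)|_\sigma$ has no trivial weight, because $p$ is isolated. By (U), $\mathfrak g|_\sigma$ has exactly $k$ trivial weights and $E|_\sigma$ has none. So exactly $k$ weights $y_1,\dots,y_k$ of $M$ equal $1$ at $\sigma$.

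A representative of $p$ is supported on these weights, so $\theta$ lies in their cone. Thus every $\nu_\rho$ vanishes at $\sigma$, and the dual basis $\rho_1,\dots,\rho_k$ consists of circuits. Near $\sigma$,
$$\nu_{\rho_j}=\text{unit}\cdot(1-y_j),\qquad\nu_{-\rho_j}=\text{unit}.\tag{7}$$
Hence the $\nu_\rho$ generate the maximal ideal at $\sigma$.

For any other zero of $I$, some polynomial over $F$ vanishes there and nowhere on $\Sigma$. That polynomial is a unit of $\mathcal O$. So evaluation identifies $H$ with $F_q^{\Sigma}$.

Restrict Lemma 3 to $p$ and cancel $i^*i_*1=\lambda(E)$, which is nonzero at $p$. We get
$$V^\tau|_p=\sum_{d}Q^{\bar d}(T_d\tau)(\sigma)=\mathcal V(\tau)(\sigma)/D_1(\sigma).$$
This proves (6). $\square$

### Part 2

We use the standard properties of the Bethe algebra $\mathcal B$, as does [Z]; see [O, §7.4], [PSZ] and [SZ, Lemma 4.16].

* The capped vertex is $\widehat V=\Psi V$, for a linear operator $\Psi=1+O(Q)$.
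* For $\tau\in F[\mathsf K]^W$, the coefficients of $\widehat V^\tau$ are regular at $q=1$, and $\widehat\tau=\widehat V^\tau|_{q=1}$.
* As a module $\mathcal B=F^{X^{\mathsf T}}[[Q]]$, and $\tau\mapsto\widehat\tau$ is a ring homomorphism to $\mathcal B$.

Let $\mathcal O^\circ\subset\mathcal O$ consist of the functions of $(s,q^{1/2})$ that are regular at all points $(\sigma,1)$. By (U), every $S_d$ preserves $\mathcal O^\circ$. Let $\mathcal R^\circ$ be generated by the relations (4) with $g\in\mathcal O^\circ$.

Choose polynomials $\varepsilon_\sigma\in F[\mathsf K]$, permuted by $W$, with $\varepsilon_\sigma$ equal to $1$ at $\sigma$ and $0$ on the rest of $\Sigma$. By (7), their $F^\circ$-span is a complement to $\sum_\rho\nu_\rho\mathcal O^\circ$. The proof of Proposition 2, run in $\mathcal O^\circ$, gives the $W$-stable decomposition
$$\mathcal O^\circ[[Q]]=\mathcal R^\circ\oplus\bigoplus_\sigma F^\circ[[Q]]\,\varepsilon_\sigma .\tag{8}$$
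At $q=1$, each $S_c$ becomes multiplication by a unit. So
$$\mathcal O_1[[Q]]=J\oplus\bigoplus_\sigma F[[Q]]\,\varepsilon_\sigma,\qquad J=\bigl\langle\nu_{-c}(b_{-c}-Q^{\bar c})|_{q=1}\,g:\ c\in\Lambda_+,\ g\in\mathcal O_1\bigr\rangle.$$
Hence $\mathcal O_1^W[[Q]]/J^W$ is free on the elements $\varepsilon_p=\sum_{\sigma\mapsto p}\varepsilon_\sigma$. The classes $\widehat\varepsilon_p$ form a basis of $\mathcal B$, so $\varepsilon_p\mapsto\widehat\varepsilon_p$ is a linear isomorphism.

Let $\tau\in F[\mathsf K]^W$. By (8), $\tau\equiv\sum_pc_p\varepsilon_p$ modulo $\mathcal R^\circ$, with $c_p\in F^\circ[[Q]]$. Part 1 gives $\widehat V^\tau=\sum c_p\widehat V^{\varepsilon_p}$. Setting $q=1$ shows that our isomorphism sends $\tau$ to $\widehat\tau$. Taking $\tau=\varepsilon_p\varepsilon_{p'}$ shows that it is multiplicative.

It remains to see that clearing denominators lost nothing, that is, $\mathcal J\cap\mathcal O_1[[Q]]=J$. The inclusion $\supset$ is clear.

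The algebra $\mathcal O_1[[Q]]/J$ is free over $F[[Q]]$ and reduces to $F^\Sigma$ at $Q=0$. Lifting idempotents identifies it with $F[[Q]]^\Sigma$. By (4) and (7), the projection to the factor $\sigma$ sends $1-y_j$ to $Q^{\bar\rho_j}$ times a unit. It sends every other $1-y$ to a unit. So it kills no $\nu_{-c}$, and it extends to $\mathcal O_1[b_{-c}:c\in\Lambda_+]$ with $b_{-c}\mapsto Q^{\bar c}$. Applied coefficientwise, this extension kills $\mathcal J$. This gives the inclusion $\subset$. $\square$

This completes the proof of Zhou's theorem.

## 6. When a root factor vanishes

Sections 2–4 did not use (U). To obtain (6) in general we need one more lemma.

**Lemma 4.** *An element $f\in R^W$ vanishes in $K(Z)$ if and only if $\delta f\in I$.*

*Proof.* Up to a monomial, $\nu_\rho$ is the Koszul class of a $\mathsf K$-unstable linear subspace. So $I$ vanishes in $K(M^{ss}/\mathsf K)=K(M^{ss}/B)$, where $B$ is the Borel subgroup. Pushforward along $M^{ss}/B\to Z$ sends $\delta f$ to $|W|f$. This proves "if".

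Conversely, $M\setminus M^{ss}$ has the finite Hesselink stratification [Ki, Ho]. For each stratum there is a $d$ with $\langle\theta,d\rangle<0$ such that $G\times_{P_d}M_{\ge0}$ maps properly onto the closure of the stratum, and isomorphically over the stratum. By the localization sequence and induction over the strata, the kernel of $R^W\to K(Z)$ is spanned by the images of the maps (5) for these $d$.

For such $d$, Lemma 1(a) gives $\lambda(M_{<0})\in I$. Each $w\lambda(\mathfrak g_{<0})$ divides $\delta$. So $\delta$ times any element (5) lies in $I$. $\square$

**Part 1 in general.** The map $i_*$ is injective. Under (U), this holds because $i^*i_*=\lambda(E)$ is invertible. Under (P), $Z^{\mathsf T}$ is proper, so $\chi(Z,-)$ is defined by localization. For $\gamma=\sum_pc_p[\mathcal O_p]$ we then have $\chi(Z,\varepsilon_p\,i_*\gamma)=c_p$.

The map $R^W\to K(Z)$ is onto. By Lemma 4, multiplication by $\delta$ embeds $K(Z)$ in $R/I$, and hence embeds its localization in $H$. Since $\delta\lambda(E)=(1-\hbar)^kD_1$, Lemma 3 reads
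$$\delta\cdot i_*V^\tau=(1-\hbar)^k\,\mathcal V(\tau).$$
This proves (6). $\square$

The same proof works with $R$ in place of $\mathcal O$ throughout. So part 1 also holds for Laurent polynomial descendents, with $\mathcal C=\bigcup_mD_m^{-1}R$.

**Part 3.** The capped vertex maps $F^\circ[\mathsf K]^W[[Q]]$ onto $(F^\circ)^{X^{\mathsf T}}[[Q]]$. By part 1, its kernel is the intersection with $\mathcal R$. Now set $q=1$. $\square$

**Part 2 fails without (U).** Take $G=GL_2$, $N=\mathbb C^2\oplus\mathbb C^2$, $A=1$ and $\theta=\det$. Then $X=T^*\mathrm{Gr}(2,2)$ is a point, so $\mathcal B$ has rank one. Both (P) and [Z, Assumption 7.1] hold.

Here $\Sigma=\{(1,1)\}$, $\Lambda_+=\mathbb N^2$, and
$$b_{-c}|_{q=1}=\text{unit}\cdot(1-s_1)^{2c_1}(1-s_2)^{2c_2}.$$
At $Q=0$, the quotient in part 2 is the symmetric part of $F[s_1,s_2]/((1-s_1)^2,(1-s_2)^2)$, which has dimension three. If one instead inverts the root factors, the quotient is zero, since $s_1-s_2$ is nilpotent in this ring.

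Property (U) also fails for $\operatorname{Hilb}^4(\mathbb C^2)$. The partition $(2,2)$ has $\sigma=(1,t^{-1},\hbar t,\hbar)$, where $t$ scales the loop, so $\hbar s_1/s_4=1$. Parts 1 and 3 apply to this variety.

## 7. Wall-crossing

**Corollary.**

*(a) Let $\mathcal E$ be a space of rational functions stable under all $T_d$, for instance all rational functions, as in [Z, §8]. The $\mathbb C[Q^{\pm1}]$-span of the elements $T_{-c}\tau-Q^{\bar c}\tau$, with $c\in\Lambda_+$ and $\tau\in\mathcal E$, is independent of $\theta$. The same holds at $q=1$.*

*(b) Take $\mathcal C=\bigcup_mD_m^{-1}R$. The $\mathbb C[Q^{\pm1}]$-span of the circuit relations (4) is independent of $\theta$. In every chamber where part 1 applies, an element $f\in R^W[Q^{\pm1}]$ has $V(f)=0$ exactly when it lies in the closure of this span for the filtration by $\theta$-degree.*

*Proof.* (a) The operators $U_c=Q^{\bar c}T_c$ define an action of $\Lambda$ on $\mathcal E[Q^{\pm1}]$. The span is $\sum_{c\in\Lambda_+}(U_{-c}-1)\,\mathcal E[Q^{\pm1}]$. By Lemma 1(b), $\Lambda_+$ generates $\Lambda$. So the span is the augmentation ideal of $\mathbb C[\Lambda]$ applied to $\mathcal E[Q^{\pm1}]$, which does not involve $\theta$.

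(b) Changing the chamber replaces some circuits $\rho$ by $-\rho$. Since $S_{-\rho}=S_\rho^{-1}$, the relation (4) for $(-\rho,S_\rho g)$ is $-Q^{-\bar\rho}$ times the relation for $(\rho,g)$. The second assertion follows from (6) and Proposition 2 for $R$, after multiplying $f$ by a monomial in $Q$. $\square$

Inverting $Q$ commutes with intersections and quotients. So (a) says that the presented modules and Bethe algebras of any two chambers coincide once $Q$ is inverted, which is Zhou's wall-crossing theorem [Z, Theorem 1.7].
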